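\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ddc}{\mathrm{dd}^c}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\cw}{\curlywedge}
\newcommand{\pr}{\mathrm{pr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Density and iterated intersection of currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

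\begin{abstract}
On a compact K\"ahler manifold, the Dinh--Sibony product of several positive
closed $(1,1)$-currents and a positive closed current exists, and equals the
classical product, as soon as the successive potentials are integrable. This
removes the continuity hypothesis from a theorem of Kaufmann and Vu on such
manifolds. The result comes from an associativity theorem in arbitrary
bidegree, which also shows that on $\PP^n$ the Dinh--Sibony product extends
the product defined by super-potentials. An example in $\C^3$ shows that
integrability is not enough on general manifolds.
\end{abstract}

\maketitle

\section{Introduction and main results}

Consider positive closed currents $T_1,\ldots,T_m$ on an $n$-dimensional
complex manifold $X$. Throughout, $T_j$ has bidegree $(p_j,p_j)$ with
$\sum p_j\le n$, positive means strongly positive, and
$\ddc=\frac i\pi\partial\bar\partial$. One can try to intersect these
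currents one after the other, as in pluripotential theory, or all at once,
as in the theory of densities of Dinh and Sibony \cite{DS18}. We want to know
when the success of the first method implies that of the second.

Let $\pi:N\Delta\to\Delta$ be the normal bundle of the diagonal
$\Delta\simeq X$ of $X^m$, and let $A_\lambda$ be the dilation of its fibers
by $\lambda\in\C^*$. A diffeomorphism $\tau$ between neighbourhoods of
$\Delta$ in $X^m$ and in $N\Delta$ is \emph{admissible} if it induces the
identity on $\Delta$ and on $N\Delta$. A \textbf{density current} is a limit
of $(A_{\lambda_k})_*\tau_*(T_1\otimes\cdots\otimes T_m)$, common to all
admissible $\tau$, along a sequence $\lambda_k\to\infty$. If there is exactly
one density current and it has the form $\pi^*S$, then $S$ is the
\textbf{Dinh--Sibony product} $T_1\cw\cdots\cw T_m$.

Assume for the moment that $T_1,\ldots,T_{m-1}$ have bidegree $(1,1)$, with
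local plurisubharmonic (psh) potentials $u_1,\ldots,u_{m-1}$, and put
$S_m=T=T_m$. The classical product
$T_1\wedge\cdots\wedge T_{m-1}\wedge T:=S_1$ is defined under the condition
\begin{itemize}
\item[(i)] for $k=m-1,\ldots,1$, the function $u_k$ is locally integrable
with respect to the trace measure of $S_{k+1}$, and $S_k:=\ddc(u_kS_{k+1})$.
\end{itemize}
Kaufmann and Vu \cite[Theorem 1.1]{KV19} proved that the Dinh--Sibony product
exists and equals $S_1$ under their Property $(\star)$, which consists of (i)
and
\begin{itemize}
\item[(ii)] on every open set and for all smooth psh functions
$u^j_l\searrow u_l$, one has
$u_k^j\,\ddc u^j_{k+1}\wedge\cdots\wedge\ddc u^j_{m-1}\wedge T\to u_kS_{k+1}$
for each $k$.
\end{itemize}
We show that (ii) is superfluous on compact K\"ahler manifolds.

\begin{theorem}\label{thm:main}
Let $X$ be a compact K\"ahler manifold. If $T_1,\ldots,T_{m-1},T$ satisfy
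\emph{(i)}, then their Dinh--Sibony product exists and
\[
T_1\cw\cdots\cw T_{m-1}\cw T=T_1\wedge\cdots\wedge T_{m-1}\wedge T .
\]
\end{theorem}

The theorem of \cite{KV19} has been extended in two other directions. Huynh,
Kaufmann and Vu \cite[Theorem 3.1]{HKV23} dispense with (i), but they require
the product of $T$ with every subfamily of the $\ddc u_j$ to be continuous
under decreasing sequences. This covers the B\l ocki--Cegrell class. On
compact K\"ahler manifolds, Vu \cite{Vu21} treats currents in K\"ahler classes
which are of full mass intersection relative to $T$. In
Theorem~\ref{thm:main} the classes are arbitrary, the product may be carried
by the polar sets, and local approximations may have unbounded mass; see
Remark~\ref{rmk:strict}.

Theorem~\ref{thm:main} is a special case of a result in arbitrary bidegree,
in which the following notion replaces the integrability of a potential. We
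write $\beta_z=\ddc|z|^2$, and likewise for other variables.

\begin{definition*}
Let $V$ be a closed submanifold of codimension $a\ge1$ in a complex manifold
$Y$, and let $R$ be a positive closed current of bidimension $(q,q)$ on $Y$,
with $q\ge a$. A product chart with coordinates $(z,x)$, $z\in\C^a$, is
\emph{adapted} if $V=\{z=0\}$ in it. For a compact subset $K$ of the
$x$-domain and $t$ large, put
\[
\Dc_K(t)=\sum_{i=0}^{a-1}e^{2it}\int_{\{|z|\le e^{-t}\}\times K}
R\wedge\beta_z^i\wedge\beta_x^{q-i}.
\]
The current $R$ is \textbf{Dini transverse} to $V$ if $V$ is covered by
adapted charts in which $\int^\infty\Dc_K(t)\,dt<\infty$ for all $K$. The
family $(T_1,\ldots,T_m)$ is Dini transverse if $T_1\otimes\cdots\otimes T_m$
is Dini transverse to $\Delta$.
\end{definition*}

A Dini transverse family has a Dinh--Sibony product
(Proposition~\ref{prop:restr}). We claim no novelty for this fact. Criteria
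of this kind go back to Blel, Demailly and Mouzali \cite{BDM90} when $V$ is a
point, and closely related ones are due to Nguyen and Truong \cite{NT25},
Nguyen \cite{Ngu25} and Ahn \cite{Ahn25}. They are conditions on the whole
tensor product in $X^m$. The new point is that the condition can be checked
on two currents at a time.

\begin{theorem}\label{thm:assoc}
Let $T_1,\ldots,T_m$ be positive closed currents of arbitrary bidegrees on a
compact K\"ahler manifold, and let $1\le k\le m-2$. Suppose that
$(T_{k+1},\ldots,T_m)$ is Dini transverse, with product $S$, and that
$(T_1,\ldots,T_k,S)$ is Dini transverse. Then $(T_1,\ldots,T_m)$ is Dini
transverse and
\[
T_1\cw\cdots\cw T_m=T_1\cw\cdots\cw T_k\cw(T_{k+1}\cw\cdots\cw T_m).
\]
\end{theorem}

The closest earlier result is due to Ahn \cite[Theorems 1.1 and 1.3]{Ahn26}.
He proves associativity for three currents when two of them satisfy his
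integrability condition and the third has continuous super-potentials, or a
local analogue of these. Theorem~\ref{thm:assoc} assumes no regularity of any
factor.

Dinh, Nguyen and Vu \cite{DNV18} showed that densities and super-potentials
give the same product of two currents when one factor has continuous
super-potentials. Here too we can go beyond continuity.

\begin{theorem}\label{thm:super}
Let $T_1,\ldots,T_m$ be positive closed currents with all $p_j\ge1$.
\begin{enumerate}
\item[(a)] If $X=\PP^n$ and $T_1\wedge(T_2\wedge(\cdots\wedge T_m))$ is defined
in the sense of super-potentials \cite{DS09}, then $T_1\cw\cdots\cw T_m$
exists and is equal to it.
\item[(b)] If $X$ is compact K\"ahler and $T_1,\ldots,T_{m-1}$ have bounded
super-potentials, then $T_1\cw\cdots\cw T_m$ exists and equals
$T_1\cw(T_2\cw(\cdots\cw T_m))$.
\end{enumerate}
\end{theorem}

The results of \cite{KV19,HKV23} hold on every complex manifold, whereas
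Theorem~\ref{thm:main} has a global hypothesis. Some hypothesis of this kind
is unavoidable.

\begin{theorem}\label{thm:example}
Let $X=\{|z|<1/2\}\times\B$, where $\B$ is the unit ball of $\C^2$. There is a
psh function $u$ on $X$ such that each of the following occurs for some
positive closed $(1,1)$-current $T$, although $(\ddc u,\ddc u,T)$ satisfies
\emph{(i)} and $\ddc u\wedge\ddc u\wedge T=0$:
\begin{enumerate}
\item[(a)] the product $\ddc u\cw\ddc u\cw T$ exists and is not zero;
\item[(b)] there is more than one density current;
\item[(c)] there is no density current.
\end{enumerate}
\end{theorem}

We do not know whether Theorem~\ref{thm:main} holds on compact non-K\"ahler
manifolds, or on open K\"ahler manifolds when the supports have compact
intersection.

Section~\ref{sec:dini} collects the local facts. Theorems~\ref{thm:main} and
\ref{thm:assoc} are obtained in Section~\ref{sec:iter},
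Theorem~\ref{thm:super} in Section~\ref{sec:super}, and
Theorem~\ref{thm:example} in Section~\ref{sec:example}.

\section{Densities of Dini transverse currents}\label{sec:dini}

Let $Y,V,R,a,q$ be as in the definition; $Y$ is arbitrary in this section. An
adapted chart is a holomorphic admissible map along $V$. In such a chart
$\pi(z,x)=x$ and $A_\lambda(z,x)=(\lambda z,x)$, and we put
$R_\lambda=(A_\lambda)_*R$. We use two known facts.
\begin{itemize}
\item[(F1)] If $R_{\lambda_k}$ converges in an adapted chart, then for any
admissible map $\tau$ the currents $(A_{\lambda_k})_*\tau_*R$ converge to the
same limit over the part of $V$ common to both domains
\cite[Proposition 2.5]{KV19}, \cite[Lemma 2.2]{HKV23}.
\item[(F2)] A positive closed current $R_\infty$ of bidimension $(q,q)$ on
$\C^a\times U$ with $R_\infty\wedge\beta_x^{q-a+1}=0$ is the pull-back by
$\pi$ of a positive closed current on $U$ \cite[Lemma 3.4]{DS18}.
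\end{itemize}

Fix a smooth convex function $g$ on $\R$ such that $g(\sigma)=\sigma$ for
$\sigma\ge0$ and $g'(\sigma)=e^{2\sigma}$ for $\sigma\le-1$. On $\C^a$ set
\[
\ell_t(z)=g(\log|z|+t)-t=\ell_0(e^tz)-t,\qquad \Theta_t=(\ddc\ell_t)^a .
\]
The function $\ell_t$ is smooth and psh, and equals $\log|z|$ for
$|z|\ge e^{-t}$. Its derivative $\dot\ell_t$ in $t$ takes values in $[-1,0]$
and vanishes for $|z|\ge e^{-t}$. Moreover
\begin{equation}\label{eq:ell}
\ddc\ell_t\lesssim e^{2t}\beta_z\ \text{ on }\C^a,\qquad
\ddc\ell_t=\tfrac12e^{2t}\beta_z\ \text{ for }|z|\le e^{-t-1}.
\end{equation}
The form $\Theta_t$ is a radial probability measure supported in
$\{|z|\le e^{-t}\}$. Similar kernels are used in \cite{Ahn25}.

\begin{proposition}\label{prop:restr}
If $R$ is Dini transverse to $V$, there is a positive closed current $R|_V$ of
bidimension $(q-a,q-a)$ on $V$ such that
$(A_\lambda)_*\tau_*R\to\pi^*(R|_V)$ as $\lambda\to\infty$, for every
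admissible map $\tau$. In particular this holds in every adapted chart.
\end{proposition}

\begin{proof}
By (F1) it is enough to work in a chart where the $\Dc_K$ are integrable.
Since $\Dc_K(t)\le e^{2a}\Dc_K(t')$ for $t-1\le t'\le t$, we have
$\Dc_K(t)\to0$. For $i<a$, the mass of
$R_\lambda\wedge\beta_z^i\wedge\beta_x^{q-i}$ on $\{|z|\le M\}\times K$ is at
most $M^{2i}\Dc_K(\log(|\lambda|/M))$, so it tends to $0$.

Let $\phi(x)$ be a test form of bidegree $(q-a,q-a)$ supported in $K$. As $R$
is closed,
\begin{equation}\label{eq:deriv}
\frac d{dt}\langle R,\Theta_t\wedge\phi\rangle
=a\,\big\langle R,\dot\ell_t\,(\ddc\ell_t)^{a-1}\wedge\ddc\phi\big\rangle .
\end{equation}
This is $O(\Dc_K(t))$ by \eqref{eq:ell}. Hence
$\langle R,\Theta_t\wedge\phi\rangle$ has a finite limit $L(\phi)$. Taking
$\phi$ positive and $t=\log(|\lambda|/M)-1$, we see from \eqref{eq:ell} that
$R_\lambda\wedge\beta_z^a\wedge\beta_x^{q-a}$ has locally bounded mass.

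The family $R_\lambda$ is therefore relatively compact, and by (F2) each of
its limit values has the form $\pi^*S$. Since
$\langle R_\lambda,\Theta_0\wedge\phi\rangle
=\langle R,\Theta_{\log|\lambda|}\wedge\phi\rangle$, we get
$\langle S,\phi\rangle=L(\phi)$. So the limit value is unique.
\end{proof}

\begin{lemma}\label{lem:tensor}
Let $P$ be a positive closed current on a complex manifold $Z$. If $R$ is
Dini transverse to $V$, then $P\otimes R$ is Dini transverse to $Z\times V$
and $(P\otimes R)|_{Z\times V}=P\otimes(R|_V)$.
\end{lemma}

\begin{proof}
Let $y$ be coordinates on $Z$ and let $(k,k)$ be the bidimension of $P$. For
degree reasons,
$(P\otimes R)\wedge\beta_z^i\wedge(\beta_y+\beta_x)^{k+q-i}$ is a constant
multiple of the product measure
$(P\wedge\beta_y^k)\otimes(R\wedge\beta_z^i\wedge\beta_x^{q-i})$. This gives
the first assertion. The second follows from
$(P\otimes R)_\lambda=P\otimes R_\lambda$.
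\end{proof}

The next lemma is essentially known. The link between dilations, convolutions
and Lelong numbers on which it rests is taken from \cite{KV19,HKV23}.

\begin{lemma}\label{lem:11}
Let $T_1$ be a positive closed $(1,1)$-current on $X$ and $S$ a positive closed
current of bidimension $(k,k)$, $k\ge1$. The pair $(T_1,S)$ is Dini transverse
if the local potentials $u$ of $T_1$ are locally integrable with respect to
$S$, and then $T_1\cw S=\ddc(uS)$.
\end{lemma}

\begin{proof}
Use the coordinates $z=x^1-x^2$ and $x=x^2$ on $X^2$. Here $a=n$, $q=n-1+k$
and $R=T_1\otimes S=\ddc\big(u(x+z)\,\pi^*S\big)$. Only the term $i=n-1$ of
$\Dc_K$ can be non-zero, so
\[
\Dc_K(t)=\int_{x\in K}\Big(e^{2(n-1)t}\int_{|z|\le e^{-t}}
\ddc_zu(x+z)\wedge\beta_z^{n-1}\Big)\,S\wedge\beta_x^k .
\]
Let $\tilde u(x)$ be the mean of $u$ on the sphere of center $x$ and radius
$e^{-t_0}$; it is locally bounded. By Jensen's formula,
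$\int_{t_0}^\infty\Dc_K$ is a constant multiple of
$\int_K(\tilde u-u)\,S\wedge\beta_x^k$, which is finite. Finally,
$\langle R,\Theta_t\wedge\phi\rangle=\langle(u*\Theta_t)S,\ddc\phi\rangle$, and
the convolutions $u*\Theta_t$ decrease to $u$. Hence $R|_\Delta=\ddc(uS)$.
\end{proof}

\section{Density product vs.\ iterated product}\label{sec:iter}

Theorems~\ref{thm:main} and \ref{thm:assoc} will follow from the fact that
restriction of currents is transitive.

\begin{theorem}\label{thm:trans}
Let $Y$ be a compact K\"ahler manifold, $V\subset Y$ a submanifold of
codimension $a\ge1$, and $W\subset V$ a submanifold of codimension $b\ge1$ in
$V$. Let $R$ be a positive closed current of bidimension $(q,q)$ on $Y$, with
$q\ge a+b$. If $R$ is Dini transverse to $V$ and $R|_V$ is Dini transverse to
$W$, then $R$ is Dini transverse to $W$ and $R|_W=(R|_V)|_W$.
\end{theorem}

We first express Dini transversality as the finiteness of an energy. We then
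bound a mixed energy involving both $V$ and $W$.

\subsection{Weights and energy}

A \emph{weight} for $V$ is a function $\varphi=\frac12\log\rho$, where
$\rho:Y\to[0,1]$ is smooth, positive outside $V$, and has the following form
near each point of $V$: in an adapted chart, $\rho=|z|_h^2$ for a smooth
Hermitian metric $h$ on the trivial bundle of rank $a$. This does not depend
on the chart. Weights exist: glue the functions $|z|^2$ of finitely many
adapted charts and the function $1$ on $Y\setminus V$ by a partition of unity,
and multiply by a small constant. Note that
$\varphi-\log\operatorname{dist}(\cdot,V)$ is bounded.

As in \cite[Section 2]{DS18} we truncate the weight, putting
$\varphi_t=g(\varphi+t)-t$ for $t\ge0$. These functions are smooth and
non-positive, and
\begin{equation}\label{eq:dot}
(1-e^{-2})\,\mathbf 1_{\{\varphi\le-t-1\}}\le-\dot\varphi_t\le
\mathbf 1_{\{\varphi\le-t\}}.
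\end{equation}

\begin{lemma}\label{lem:forms}
Let $\omega$ be a sufficiently large multiple of a given K\"ahler form. Then
$\Omega_t:=\omega+\ddc\varphi_t$ is K\"ahler for all $t\ge0$, and the
following hold with constants independent of $t$.
\begin{enumerate}
\item[(a)] $\Omega_t^a\lesssim\Omega_t^{a-1}\wedge\omega$ on
$\{\varphi\ge-t\}$.
\item[(b)] On a compact subset of an adapted chart and for $t$ large,
$\Omega_t\lesssim\beta_x+e^{2t}\beta_z$ on $\{\varphi\le-t\}$ and
$\Omega_t\gtrsim\beta_x+e^{2t}\beta_z$ on $\{\varphi\le-t-1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Outside any neighbourhood of $V$ the forms $\ddc\varphi_t$ are uniformly
bounded, so we work near a point of $V$. Write $\ell_t(z)=G_t(|z|^2)$. Then
$\varphi_t=G_t(\rho)$ and $0\le\rho\,G_t'(\rho)\le1/2$. Let $D$ be the Chern
connection of $h$. Since $z$ is a holomorphic section,
\[
Dz=dz+O(|z|),\qquad\partial\rho=\langle Dz,z\rangle_h,\qquad
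\partial\bar\partial\rho=\langle Dz,Dz\rangle_h+O(\rho).
\]
Hence $\ddc\varphi_t=\alpha_t+O(1)$ uniformly in $t$, where
\[
\alpha_t=\frac i\pi\Big(G_t'(\rho)\langle Dz,Dz\rangle_h
+G_t''(\rho)\langle Dz,z\rangle_h\wedge\langle z,Dz\rangle_h\Big).
\]
At a given point, let $H$ be a linear isometry from $(\C^a,h)$ to the
Euclidean space $\C^a$. Then $\alpha_t$ is the pull-back, by the linear map
$H\circ Dz$, of the value of $\ddc\ell_t$ at $Hz$. So $\alpha_t\ge0$, and
$\alpha_t^a=0$ on $\{\varphi\ge-t\}$. For $\omega$ large we have
\[
\tfrac12\omega+\alpha_t\le\Omega_t\le2\omega+\alpha_t .
\]
Expanding $(2\omega+\alpha_t)^a$ gives (a). Assertion (b) follows from
\eqref{eq:ell}, because $e^tDz=e^tdz+O(1)$ on $\{\varphi\le-t\}$.
\end{proof}

For smooth real functions $f_1,\ldots,f_k$ on $Y$, with $k\le q$, put
$\omega_f=\omega+\ddc f$ and
\[
\Ec_R(f_1,\ldots,f_k)=\sum_{l=1}^k\int_Y(-f_l)\,
\omega_{f_1}\wedge\cdots\wedge\omega_{f_{l-1}}\wedge\omega^{q-l+1}\wedge R .
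\]
This is a mixed form, relative to $R$, of the classical Aubin--Mabuchi energy
(see for instance \cite{BEGZ10}). It is symmetric. Indeed, exchanging $f_l$
and $f_{l+1}$ changes it by the integral of
$f_{l+1}\ddc f_l-f_l\ddc f_{l+1}$ against a closed current, which vanishes by
Stokes' formula. This is where we need $Y$ to be compact and $\omega$ to be
closed.

Suppose that $f_l\le0$ and $\omega_{f_l}\ge0$ for all $l$. Then every term of
the sum is non-negative. The last variable occurs only in the last term, so by
symmetry $\Ec_R$ is non-increasing in each variable on such functions. We
write $f^{[k]}$ for $f$ repeated $k$ times.

\begin{lemma}\label{lem:energy}
The current $R$ is Dini transverse to $V$ if and only if
$\sup_t\Ec_R(\varphi_t^{[a]})<\infty$. In that case there is a constant $C$
such that, for every smooth positive $(q-a,q-a)$-form $\Psi$ on $Y$,
\begin{equation}\label{eq:tube}
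\limsup_{s\to\infty}\int_{\{\varphi\le-s\}}\Omega_s^a\wedge\Psi\wedge R
\le C\int_V\Psi\wedge R|_V .
\end{equation}
\end{lemma}

\begin{proof}
By symmetry,
\[
\frac d{dt}\Ec_R(\varphi_t^{[a]})
=a\int_Y(-\dot\varphi_t)\,\Omega_t^{a-1}\wedge\omega^{q-a+1}\wedge R .
\]
Given an adapted chart and a compact set $K$, \eqref{eq:dot} and
Lemma~\ref{lem:forms}(b) show that this is $\gtrsim\Dc_K(t+c)$ for some
constant $c$. So bounded energy implies Dini transversality.

Conversely, assume that $R$ is Dini transverse. By the same estimates, the
derivative is bounded by a constant times a finite sum of terms
\[
\Dc_K(t-c)+e^{2(a-1)t}\int_{\{|z|\le e^{c-t}\}\times K}
R\wedge\beta_z^a\wedge\beta_x^{q-a},
\]
taken in charts where $\Dc_K$ is integrable. The second summand is
$O(e^{-2t})$, since the $R_\lambda$ have locally bounded mass. So the energy
is bounded.

Using a fixed partition of unity, we may assume in \eqref{eq:tube} that $\Psi$
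is supported in a fixed compact subset of an adapted chart. By
Lemma~\ref{lem:forms}(b) there is a test function $\chi\ge0$ on $\C^a$,
independent of $\Psi$ and $s$, such that the integral on the left is at most
\[
\big\langle R_{e^s},\ \chi(z)(\beta_x+\beta_z)^a\wedge(A_{e^s})_*\Psi
\big\rangle .
\]
As $s\to\infty$ we have $R_{e^s}\to\pi^*(R|_V)$, and
$(A_{e^s})_*\Psi\to\pi^*(\Psi|_V)$ locally uniformly. The expression therefore
tends to $\int\chi\beta_z^a\cdot\int_V\Psi\wedge R|_V$.
\end{proof}

\subsection{Transitivity of restriction}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Let $\varphi$ and $\psi$ be weights on $Y$ for $V$ and $W$. Then $\psi|_V$ is a
weight for $W$ in $V$. Since $W\subset V$, we can subtract a constant from
$\varphi$ so that $\varphi\le\psi$. Thus
\begin{equation}\label{eq:order}
\varphi_s\le\psi_t\le0\qquad\text{for }s\ge t\ge0 .
\end{equation}
Take $\omega$ so large that Lemma~\ref{lem:forms} applies to $\varphi$, $\psi$
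and $\psi|_V$. For $0\le j\le b$ put
\[
\Omega_s=\omega+\ddc\varphi_s,\qquad\Xi_t=\omega+\ddc\psi_t,\qquad
E_j(s,t)=\Ec_R(\varphi_s^{[a]},\psi_t^{[j]}).
\]
Each $E_j$ is non-decreasing in $s$ and in $t$.

\smallskip
\emph{Step 1: the functions $E_j$ are bounded.} For $j=0$ this is
Lemma~\ref{lem:energy}. Assume that $E_j$ is bounded for some $j<b$. By
definition,
\[
E_{j+1}(s,t)=E_j(s,t)+\int_Y\Omega_s^a\wedge\Psi_t\wedge R,\qquad
\Psi_t:=(-\psi_t)\,\Xi_t^j\wedge\omega^{q-a-j}.
\]
Fix $t$ and let $s\ge t$. Below, $C$ depends on neither $s$ nor $t$. By
Lemma~\ref{lem:forms}(a) and \eqref{eq:order},
\[
\int_{\{\varphi>-s\}}\Omega_s^a\wedge\Psi_t\wedge R
\le C\int_Y(-\varphi_s)\,\Omega_s^{a-1}\wedge\Xi_t^j\wedge
\omega^{q-a-j+1}\wedge R\le C\,E_j(s,t),
\]
because the middle integral is the last term of
$\Ec_R(\psi_t^{[j]},\varphi_s^{[a]})=E_j(s,t)$. By \eqref{eq:tube},
\[
\limsup_{s\to\infty}\int_{\{\varphi\le-s\}}\Omega_s^a\wedge\Psi_t\wedge R
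\le C\int_V\Psi_t\wedge R|_V\le C\,\Ec_{R|_V}(\psi_t^{[b]}),
\]
because the middle integral is the $(j+1)$-th term of the energy on the right.
That energy is bounded in $t$, by Lemma~\ref{lem:energy} applied on $V$. Hence
$\lim_{s\to\infty}E_{j+1}(s,t)$ is bounded independently of $t$. Since
$E_{j+1}$ is non-decreasing in $s$, it is bounded.

\smallskip
\emph{Step 2: $R$ is Dini transverse to $W$.} By \eqref{eq:order} and
monotonicity, $\Ec_R(\psi_t^{[a+b]})\le E_b(t,t)$. As $W$ has codimension
$a+b$ in $Y$, the claim follows from Step 1 and Lemma~\ref{lem:energy}.

\smallskip
\emph{Step 3: the two restrictions agree.} Choose local coordinates $(z,w,x)$
with $V=\{z=0\}$ and $W=\{z=0,\ w=0\}$. Let $\phi(x)$ be a test form of
bidegree $(d,d)$, where $d=q-a-b$. For $s\ge t$ large put
\[
M(s,t)=\langle R,\Theta_s(z)\wedge\Theta_t(w)\wedge\phi\rangle ,
\]
where $\Theta_t(w)$ is the kernel on $\C^b$. Proposition~\ref{prop:restr},
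applied to $(R,V)$, gives
$M(\infty,t)=\langle R|_V,\Theta_t(w)\wedge\phi\rangle$. Applied to $(R|_V,W)$
and to $(R,W)$, it gives
\[
\lim_{t\to\infty}M(\infty,t)=\langle(R|_V)|_W,\phi\rangle,\qquad
\lim_{t\to\infty}M(t,t)=\langle R|_W,\phi\rangle .
\]

It remains to compare these limits. By \eqref{eq:deriv} and \eqref{eq:ell},
\[
|\partial_sM(s,t)|\lesssim\int
(e^{2s}\beta_z)^{a-1}\wedge(e^{2t}\beta_w)^b\wedge\omega^{d+1}\wedge R,
\]
the integral being over
$\{|z|\le e^{-s},\ |w|\le e^{-t},\ x\in\operatorname{supp}\phi\}$. Since
$s\ge t$, there is a constant $c$ such that $\varphi\le-(s-c)-1$ and
$\psi\le-(t-c)-1$ on this set. By \eqref{eq:dot} and
Lemma~\ref{lem:forms}(b),
\[
|\partial_sM(s,t)|\lesssim\int_Y(-\dot\varphi_{s-c})\,\Omega_{s-c}^{a-1}\wedge
\Xi_{t-c}^b\wedge\omega^{d+1}\wedge R=\frac1a\,\partial_sE_b(s-c,t-c).
\]
Integrating over $s\in[t,\infty)$ we obtain
\[
|M(\infty,t)-M(t,t)|\lesssim\sup E_b-E_b(t-c,t-c).
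\]
The right-hand side tends to $0$, because $E_b$ is bounded and non-decreasing
in both variables.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:assoc}]
Take $Y=X^m$, $V=\{x^{k+1}=\cdots=x^m\}\simeq X^{k+1}$, $W=\Delta$ and
$R=T_1\otimes\cdots\otimes T_m$. Here $q=mn-\sum p_j\ge(m-1)n=a+b$. By the
first hypothesis and Lemma~\ref{lem:tensor}, $R$ is Dini transverse to $V$ and
$R|_V=T_1\otimes\cdots\otimes T_k\otimes S$. Since $W$ is the diagonal of
$X^{k+1}$, the second hypothesis says that $R|_V$ is Dini transverse to $W$.
Theorem~\ref{thm:trans} gives the result.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
By (i) and Lemma~\ref{lem:11}, each pair $(T_k,S_{k+1})$ is Dini transverse
with product $S_k$. By Theorem~\ref{thm:assoc} and descending induction on
$k$, the family $(T_k,\ldots,T_{m-1},T)$ is Dini transverse with product
$S_k$. The case $k=1$ is the theorem.
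\end{proof}

\begin{remark}\label{rmk:strict}
Condition (i) does not imply (ii), even on a projective manifold. Let
$X=\PP^1\times\PP^2$ and $T_k=[\{0\}\times\PP^2]+[\PP^1\times L_k]$ for
$k=1,2$, where $L_1\ne L_2$ are lines. Let $T$ be the pull-back of a
probability measure $\mu$ on $\C\subset\PP^1$ with
$\mu\{\log|z|<-s\}=s^{-3/2}$ for $s\ge1$. Since $\log|z|\in L^1(\mu)$,
condition (i) holds, and the product is $\mu\otimes\delta_{L_1\cap L_2}$. The
relative non-pluripolar product is zero, so the full mass hypothesis of
\cite{Vu21} fails.

On a chart $\{|w|<1\}$ of $\PP^2\setminus(L_1\cup L_2)$, both potentials can be
taken equal to $\log|z|$. In the spirit of \cite[Lemma 3.2]{HKV23}, consider
the smooth psh functions $u^s=\frac12\log(|z|^2+e^{2s(|w|^2-2)})$, which
decrease to $\log|z|$. We have
\[
(\ddc u^s)^2\wedge T\ge\tfrac14s^2\,\mathbf 1_{\{|z|<e^{-2s}\}}\,
\beta_w^2\wedge T ,
\]
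and the mass of the right-hand side grows like $s^{1/2}$. So (ii) and the
hypothesis of \cite[Theorem 3.1]{HKV23} fail as well.
\end{remark}

\section{Densities and super-potentials}\label{sec:super}

Theorem~\ref{thm:assoc} reduces Theorem~\ref{thm:super} to the case of two
currents. Let $T$ and $S$ be positive closed currents of bidegrees $(p,p)$ and
$(p',p')$, with $p,p'\ge1$ and $d:=n-p-p'\ge0$. For $R=T\otimes S$ and the
diagonal of $X^2$ we have $a=n$ and $q=n+d$.

\subsection{Projective space}

In this subsection $\omega$ is the Fubini--Study form of mass $1$ on $\PP^n$,
and $\Cc_p$ is the set of positive closed $(p,p)$-currents of mass $1$. We use
the following facts from \cite[Sections 2.1, 3.1, 3.2 and 4.2]{DS09}.
\begin{itemize}
\item[(S1)] The super-potential $\Uc_T$ of mean $0$ of $T\in\Cc_p$ is a function
$\Cc_{n-p+1}\to[-\infty,\infty)$, bounded above independently of $T$. If $T$ is
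smooth, then $\Uc_T(Q)=\langle Q,U\rangle$, where $U$ is smooth,
$\ddc U=T-\omega^p$ and $\int U\wedge\omega^{n-p+1}=0$.
\item[(S2)] Let $y\mapsto\gamma_y$ be the holomorphic chart of
$\operatorname{Aut}(\PP^n)$, with $\gamma_0=\mathrm{id}$, and $\nu$ the smooth
compactly supported probability measure fixed in \cite{DS09}. The currents
$T_\theta=\int\gamma_{\theta y}^*T\,d\nu(y)$ are smooth for $\theta\ne0$. As
$\theta\to0$, we have $T_\theta\to T$ and $\Uc_{T_\theta}\to\Uc_T$ pointwise.
\item[(S3)] The currents $T\in\Cc_p$ and $S\in\Cc_{p'}$ are called
\emph{wedgeable} if $\Uc_T(S\wedge\omega^{d+1})$ is finite. Their product
$T\wedge S$ is then the limit of $T_\theta\wedge S$.
\end{itemize}

\begin{proposition}\label{prop:Pn}
If $T\in\Cc_p$ and $S\in\Cc_{p'}$ are wedgeable, then $(T,S)$ is Dini
transverse and $T\cw S=T\wedge S$.
\end{proposition}

\begin{proof}
Fix an affine chart $\C^n$ and an open ball $K\Subset\C^n$. We use the
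coordinates $z=x^1-x^2$, $x=x^2$ on $\C^n\times\C^n$. We claim that there are
$\epsilon,C>0$, independent of $T$, such that
\begin{equation}\label{eq:Pn}
\int_0^{1/2}\frac{dr}r\int_{\{|z|<\epsilon r\}\times K}
R\wedge(\beta_x+r^{-2}\beta_z)^{n-1}\wedge\beta_x^{d+1}
\le C\big(1+|\Uc_T(S\wedge\omega^{d+1})|\big).
\end{equation}
This implies Dini transversality. The domains of integration are open, so by
(S2) and Fatou's lemma we may assume that $T$ is smooth.

Following the method of structural discs of \cite{DS09}, we move one current
by automorphisms. For $\xi=(v,B)\in\C^n\times\C^{n\times n}=\C^N$ with
$|\xi|<1$, let $\Lambda_\xi=\Lambda(\xi,\cdot)$ be the automorphism of $\PP^n$
extending $x\mapsto x+v+Bx$. By (S1) the function
\[
F(\xi)=\Uc_T\big((\Lambda_\xi)_*(S\wedge\omega^{d+1})\big)
=\langle S\wedge\omega^{d+1},\Lambda_\xi^*U\rangle
\]
is smooth and bounded above independently of $T$. Let $Q_T$ be the positive
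$(1,1)$-form in $\xi$ obtained by integrating
$\Lambda^*T\wedge S\wedge\omega^{d+1}$ over $\PP^n$. Then
$\ddc F=Q_T-Q_{\omega^p}$, and the last form is smooth and independent of $T$.
Jensen's formula gives
\[
\int_0^{1/2}I(r)\,\frac{dr}r\lesssim1+|F(0)|,\qquad\text{where }\
I(r):=r^{2-2N}\int_{|\xi|<r}Q_T\wedge\beta_\xi^{N-1}.
\]

We now bound $I(r)$ from below. We have
$\beta_\xi^{N-1}\ge\beta_v^{n-1}\wedge\beta_B^{n^2}$. The last factor has top
degree in $B$, so $B$ can be treated as a parameter. Substitute $B=rB'$ and
$v=z-rB'x$. For $\epsilon$ small, the conditions $|B'|<\epsilon$,
$|z|<\epsilon r$ and $x\in K$ imply $|\xi|<r$. Hence
\[
I(r)\gtrsim\int_{\{|z|<\epsilon r\}\times K}R\wedge A_{1/r}^*\Gamma\wedge
\beta_x^{d+1},\qquad
\Gamma:=\int_{|B'|<\epsilon}\big(\ddc|z-B'x|^2\big)^{n-1}dB' .
\]
To get \eqref{eq:Pn} it suffices to show that $\Gamma$ is interior to the cone
of constant positive $(n-1,n-1)$-forms on $\C^{2n}$, for then
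$\Gamma\gtrsim(\beta_x+\beta_z)^{n-1}$.

If it is not, there is a linear functional $L\ne0$, non-negative on the cone,
with $L(\Gamma)=0$. Then $L$ vanishes on
$\bigwedge_{k=1}^{n-1}\ddc|z_k-(B'x)_k|^2$ for all $|B'|<\epsilon$, and the
same holds after any unitary change of the coordinates $z$. The spans of the
$(n-1)$-tuples of linear forms obtained in this way fill a non-empty open
subset of the Grassmannian. By real analyticity, $L$ vanishes on
$\bigwedge_{k=1}^{n-1}\ddc|l_k|^2$ for all linear forms $l_k$ on $\C^{2n}$.
These products span the real $(n-1,n-1)$-forms, so $L=0$, a contradiction.

It remains to identify the product, for general $T$. Let $\phi$ be a test
$(d,d)$-form on $\C^n$ and put
$\Phi_\theta(y,x)=\big(\theta^{-1}(\gamma_{\theta y}(x)-x),\,x\big)$. As
$\theta\to0$, these holomorphic maps converge uniformly near the support of
$\nu\wedge\phi$ to a map $\Phi_0$ with $\pi\circ\Phi_0(y,x)=x$. The map
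$\Phi_0$ is a submersion, because $\operatorname{Aut}(\PP^n)$ acts
transitively. So $(\Phi_\theta)_*(\nu\wedge\phi)\to(\Phi_0)_*(\nu\wedge\phi)$ as
test forms, and
\[
\langle T_\theta\wedge S,\phi\rangle
=\langle R_{1/\theta},(\Phi_\theta)_*(\nu\wedge\phi)\rangle\longrightarrow
\langle\pi^*(T\cw S),(\Phi_0)_*(\nu\wedge\phi)\rangle
=\langle T\cw S,\phi\rangle .
\]
We conclude by (S3).
\end{proof}

\subsection{Bounded super-potentials}

Let $(X,\omega_X)$ be compact K\"ahler, and let $\alpha$ be a smooth real closed
$(p,p)$-form cohomologous to $T$. The current $T$ has \emph{bounded
super-potentials} (see \cite{DNV18}) if there is a constant $C$ such that
\[
|\langle T-\alpha,U\rangle|\le C(\|Q^+\|+\|Q^-\|)
\]
whenever $U$ is a smooth real form and $\ddc U=Q^+-Q^-$ with $Q^\pm$ positive
and closed.

\begin{proposition}\label{prop:bounded}
If $T$ has bounded super-potentials, then $(T,S)$ is Dini transverse.
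\end{proposition}

\begin{proof}
Take $\varphi,\omega,\Omega_t$ as in Lemma~\ref{lem:forms} for the diagonal of
$X^2$. Then $\Ec_{T\otimes S}(\varphi_t^{[n]})=\langle T,U_t\rangle$, where
\[
U_t=(\pr_1)_*\Big((-\varphi_t)\sum_{l=0}^{n-1}\Omega_t^l\wedge\omega^{q-l}
\wedge\pr_2^*S\Big)
\]
is a smooth positive form on $X$. The form
\[
\ddc U_t=(\pr_1)_*\big((\omega^n-\Omega_t^n)\wedge\omega^{d+1}\wedge
\pr_2^*S\big)
\]
is a difference of two positive closed forms whose masses do not depend on
$t$. So $\langle T-\alpha,U_t\rangle$ is bounded.

Next, $\omega_X^p\otimes S$ has mass $O(e^{-2nt})$ within distance $e^{-t}$ of
the diagonal, so it is Dini transverse to it. By Lemma~\ref{lem:energy},
\[
\langle\alpha,U_t\rangle\lesssim\langle\omega_X^p,U_t\rangle
=\Ec_{\omega_X^p\otimes S}(\varphi_t^{[n]})\lesssim1 .
\]
Thus $\langle T,U_t\rangle$ is bounded, and Lemma~\ref{lem:energy} gives the
result.
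\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:super}]
Put $S_m=T_m$; in case (a) we may assume that all masses equal $1$. By
Proposition~\ref{prop:Pn} or \ref{prop:bounded}, the pairs $(T_k,S_{k+1})$ are
successively Dini transverse, where $S_k:=T_k\cw S_{k+1}$. In case (a) we also
have $S_k=T_k\wedge S_{k+1}$. Theorem~\ref{thm:assoc} and descending induction
give $T_k\cw\cdots\cw T_m=S_k$ for every $k$.
\end{proof}

\section{Non-compact manifolds}\label{sec:example}

We now prove Theorem~\ref{thm:example}. The current $T$ will be a sum of
parallel hyperplanes. The function $u$ will be constant on each of them, but
strongly convex along hyperplanes at a very small distance.

\subsection{Construction}

Choose a smooth function $\eta\ge0$ supported in $[-1,1]$ with
$\sum_{j\in\mathbb Z}\eta(\sigma-j)^4=1$; in particular $\eta(0)=1$. Put
$\kappa(\sigma)=\eta(\log(-\sigma))$ for $\sigma<0$ and $\kappa(\sigma)=0$
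otherwise. This function is smooth and supported in $[-e,-1/e]$. Let $G$ be
smooth, constant on $(-\infty,-3]$, equal to $c\sigma$ on $[-1/3,\infty)$ for
some $c>0$, and such that $G''\ge2|\kappa\kappa''|+8\kappa'^2$. Define
\[
f(\sigma,w)=G(\sigma)+\kappa(\sigma)^2|w|^2\qquad\text{on }\R\times\B .
\]
The real Hessian of $f$ in the direction $(\delta,\xi)\in\R\times\C^2$ is at
least
\[
(G''-2|\kappa\kappa''|)\delta^2-8|\kappa\kappa'\delta|\,|\xi|
+2\kappa^2|\xi|^2\ge0 .
\]
So $f$ is convex. Being constant for $\sigma\le-3$, it is non-decreasing in
$\sigma$, and hence non-positive for $\sigma\le0$.

For $j\ge3$ let $H_j=\{z=1/j\}\subset X$ and $D_j=\{|z-1/j|<1/(4j^2)\}$. These
discs are disjoint. The functions
\[
v_j(z,w)=2^jf\big(e^{-j}\log|z-1/j|,\,w\big)
\]
are smooth, psh and non-positive on $X$. Since $\exp(-e^j/3)<1/(4j^2)$, we have
$v_j=c(2/e)^j\log|z-1/j|$ outside $D_j\times\B$. As
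$\sum(2/e)^j\log(4j^2)<\infty$, the sum $u=\sum_{j\ge3}v_j$ is psh. On
$D_j\times\B$, the difference $u-v_j$ is a harmonic function of $z$ alone,
bounded independently of $j$. In particular $u|_{H_j}$ is a constant of size
$O(2^j)$.

Given numbers $0\le c_j\le j$, put
\[
T=\sum_{j\ge3}c_j4^{-j}[H_j].
\]
Then $u$ is integrable with respect to $T$, and $uT$ is closed. So
$\ddc u\wedge T=0$, condition (i) holds, and the classical product is zero.

\subsection{The density currents}

On $X^3$ we use the adapted coordinates $x^i-x^3=(\zeta^i,\xi^i)\in\C\times\C^2$
for $i=1,2$, and $x^3=(z,w)$. Let $R=\ddc u\otimes\ddc u\otimes T$ and
$t=\log|\lambda|$.

\begin{proposition}\label{prop:asympt}
As $\lambda\to\infty$, the mass of
\[
R_\lambda-\sum_{j\ge3}c_j\,\eta(\log t-j)^4\,
\pi^*\big([H_j]\wedge\beta_w^2\big)
\]
tends to zero on every compact subset of $\C^6\times X$.
\end{proposition}

\begin{proof}
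We work on a fixed compact set and take $|\lambda|$ large. Write
$R_\lambda=\sum c_jR_{j,\lambda}$, where $R_{j,\lambda}$ is the dilation of
$4^{-j}\ddc u\otimes\ddc u\otimes[H_j]$. The mass of $R_{j,\lambda}$ is
trivially $O(4^{-j}|\lambda|^{12})$, so the indices $j>|\lambda|^{1/3}$
contribute $o(1)$.

For $j\le|\lambda|^{1/3}$ the points $1/j+\zeta^i/\lambda$ lie in $D_j$, over
which $\ddc u=\ddc v_j$. Hence
\[
R_{j,\lambda}=\ddc f_j^1\wedge\ddc f_j^2\wedge\pi^*[H_j],\qquad
f_j^i:=f\big(e^{-j}(\log|\zeta^i|-t),\,w+\xi^i/\lambda\big).
\]
The functions $f_j^i$ are smooth, being constant near $\zeta^i=0$. If
$e^j\le t/4$, the first argument of $f$ is at most $-3$. Then
$R_{j,\lambda}=0$, and also $\eta(\log t-j)=0$.

For the remaining $j$, note that $\kappa(-e^{-j}t)=\eta(\log t-j)$ and that
$\kappa^2$ is Lipschitz. The second derivatives of $f$ are bounded and vanish
for $\sigma\notin[-3,0]$. The chain rule therefore gives
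\[
\ddc f_j^i=\eta(\log t-j)^2\beta_w+\varepsilon_j^i ,
\]
where the coefficients of $\varepsilon_j^i$ are bounded by a constant times
\[
\frac1{|\lambda|}+e^{-j}\big|\log|\zeta^i|\big|+\frac{e^{-j}}{|\zeta^i|}
+\frac{e^{-2j}}{|\zeta^i|^2}\,\mathbf 1_{\{-3e^j\le\log|\zeta^i|-t\le0\}} .
\]
This bound depends only on the variable $\zeta^i$, and its integral over a
fixed disc is $O(|\lambda|^{-1}+e^{-j})$. By Fubini's theorem,
$R_{j,\lambda}-\eta(\log t-j)^4\pi^*([H_j]\wedge\beta_w^2)$ has mass
$O(|\lambda|^{-1}+e^{-j})$. Multiplying by $c_j\le j$ and summing over
$\log(t/4)<j\le|\lambda|^{1/3}$, we get $O(|\lambda|^{-1/3}+t^{-1}\log t)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:example}]
The measures $[H_j]\wedge\beta_w^2$ converge to the non-zero measure
$S_0=[z=0]\wedge\beta_w^2$. Only the indices with $|j-\log t|<1$ contribute to
the sum in Proposition~\ref{prop:asympt}.

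If $c_j=1$ for all $j$, then $R_\lambda\to\pi^*S_0$, and (F1) gives (a). If
$c_j=1$ for even $j$ and $c_j=0$ for odd $j$, take $\lambda=\exp(e^j)$. Then
$R_\lambda$ tends to $\pi^*S_0$ along even $j$ and to $0$ along odd $j$, which
gives (b). If $c_j=j$, the mass of $R_\lambda$ on a fixed compact set tends to
infinity, which gives (c).
\end{proof}

\end{document}
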